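\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\roman*)}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GammaL}{\Gamma\mathrm{L}}
\newcommand{\AGammaL}{\mathrm{A}\Gamma\mathrm{L}}
\newcommand{\PGammaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Distinguishing $2$-arc-transitive and distance-transitive graphs]{The distinguishing number of $2$-arc-transitive \\ and distance-transitive graphs}
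\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex colouring of a graph is distinguishing if no non-trivial automorphism preserves it. We prove that a connected $2$-arc-transitive graph has a distinguishing colouring with two colours unless it is a complete graph, a complete bipartite graph, a crown graph, the $5$-cycle or the Petersen graph. More generally, we determine the distinguishing number of every connected locally finite graph that is locally quasiprimitive or locally $2$-distance-transitive. The finite non-bipartite case follows from work of Devillers, Harper and Morgan on semiprimitive groups. We settle the bipartite case by extending their method to groups with two orbits.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G \leq \sym(\Omega)$. A partition of $\Omega$ is \emph{distinguishing} if no non-trivial element of $G$ stabilises all of its classes, and the \emph{distinguishing number} $D(G)$ is the least number of classes in such a partition. For a graph $\Gamma$ we follow Albertson and Collins \cite{AC} and write $D(\Gamma)=D(\Aut(\Gamma))$. Thus $D(\Gamma)\leq 2$ exactly when some set of vertices has trivial stabiliser. In this paper graphs are simple, undirected and locally finite, with at least two vertices.

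It is a recurring observation that two colours suffice even for very symmetric objects. Cameron, Neumann and Saxl \cite{CNS} proved this for all but finitely many primitive groups not containing the alternating group, Seress \cite{Seress} listed the exceptions, and Dolfi \cite{Dolfi} found their distinguishing numbers. Devillers, Harper and Morgan \cite{DHM} then treated the \emph{semiprimitive} groups, the transitive groups whose intransitive normal subgroups are all semiregular. These include the \emph{quasiprimitive} groups, the transitive groups with no non-trivial intransitive normal subgroup. We shall use these results in the following form (see \cite[Theorems~1--3 and Corollaries~4 and~5]{DHM}).

\begin{theorem}\label{t:known}
Let $G \leq \sym(\Omega)$ be a finite semiprimitive group with $D(G)>2$. Then one of the following holds:
\begin{enumerate}
\item $G$ contains $\alt(\Omega)$;
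\item $G$ lies in the set $\cP$ of $43$ primitive groups in Table~\ref{tab:P}, and $D(G)\leq 4$;
\item $G$ is $\GL(2,3)$ acting on the eight non-zero vectors of $\mathbb{F}_3^2$, and $D(G)=3$.
\end{enumerate}
If moreover $G=\Aut(\Gamma)$ for a connected non-complete graph $\Gamma$, then $\Gamma$ is the cycle $C_5$, the Hamming graph $H(2,3)$, the Petersen graph or its complement, and $D(\Gamma)=3$.
\end{theorem}

As noted in \cite{DHM}, this applies to every finite connected non-bipartite $2$-arc-transitive graph. It does not apply to bipartite graphs in general, since the automorphisms preserving both halves form an intransitive normal subgroup that is rarely semiregular. To our knowledge, the distinguishing number of bipartite $2$-arc-transitive graphs has so far been determined only for small valency and for particular families. The exceptional vertex-transitive graphs of valency $3$ were found by H\"uning, Imrich, Kloas, Schreiber and Tucker \cite{HIKST}, and those of valency $4$ by Lehner and Verret \cite{LV}. Most recently, Chen, Devillers, Morgan and Rober \cite{CDMR} studied the complete bipartite graphs $K_{n,n}$ and the \emph{crown graphs} $K_{n,n}-nK_2$, together with large subgroups of their automorphism groups. Our aim is to show that, in every valency, these two families contain all the bipartite exceptions.

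The main step is a bipartite counterpart of Theorem~\ref{t:known}. By the \emph{parts} of a connected graph $\Gamma$ we mean the two halves of the bipartition if $\Gamma$ is bipartite, and the whole vertex set otherwise. We write $\Aut^+(\Gamma)$ for the group of automorphisms that stabilise each part.

\begin{theorem}\label{t:bip}
Let $\Gamma$ be a finite connected bipartite graph and let $H=\Aut^+(\Gamma)$. Assume that $H$ is transitive on each part, and that each normal subgroup of $H$ is semiregular on the vertices or transitive on at least one part. Then $\Gamma$ is complete bipartite, $\Gamma$ is a crown graph, or $D(\Gamma)=2$.
\end{theorem}

Here $\Gamma$ need not be regular or edge-transitive. Two standard local conditions imply the hypothesis. Let $G=\Aut(\Gamma)$ and let $\Gamma(v)$ be the neighbourhood of a vertex $v$. We say that $\Gamma$ is \emph{locally quasiprimitive} (or \emph{locally primitive}) if $G_v$ induces a quasiprimitive (or primitive) group on $\Gamma(v)$ for every $v$. We say that $\Gamma$ is \emph{locally $2$-distance-transitive} if, for every $v$ and $i\in\{1,2\}$, any two vertices at distance $i$ from $v$ lie in the same $G_v$-orbit. Let $K_{m[b]}$ be the complete multipartite graph with $m$ classes of size $b$, so $K_{m[1]}=K_m$ and $K_{2[b]}=K_{b,b}$.

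\begin{theorem}\label{t:local}
Let $\Gamma$ be a connected graph, finite or infinite, that is locally quasiprimitive or locally $2$-distance-transitive. Then one of the following holds:
\begin{enumerate}
\item $\Gamma=K_{m,n}$ with $m<n$, and $D(\Gamma)=n$;
\item $\Gamma=K_{m[b]}$ with $m\geq2$, and $D(\Gamma)$ is the least $c$ such that $\binom{c}{b}\geq m$;
\item $\Gamma=K_{n,n}-nK_2$ with $n\geq3$, and $D(\Gamma)=\lfloor\sqrt n\rfloor+1$;
\item $\Gamma$ is $C_5$, $H(2,3)$, the Petersen graph or its complement, and $D(\Gamma)=3$;
\item $D(\Gamma)=2$.
\end{enumerate}
\end{theorem}

The values in (i)--(iv) are known; what is new is that the list is complete. For infinite graphs we obtain the result from Babai's proof of the Infinite Motion Conjecture \cite{Babai}. Every $2$-arc-transitive graph is locally primitive, as is every arc-transitive graph of prime valency, so the first corollary below covers both classes.

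\begin{corollary}\label{c:prim}
A connected locally primitive graph has distinguishing number two unless it is complete, complete bipartite, a crown graph, $C_5$ or the Petersen graph.
\end{corollary}

\begin{corollary}\label{c:dt}
A connected distance-transitive graph has distinguishing number two unless it is $K_{m[b]}$, a crown graph, or one of the four graphs in Theorem~\ref{t:local}(iv).
\end{corollary}

Lehner and Verret \cite{LV} ask for a natural small family containing all but finitely many of the connected vertex-transitive graphs of each valency with $D(\Gamma)>2$. For the graphs in Theorem~\ref{t:local} we obtain a complete answer, uniform in the valency. Arc-transitivity alone gives no such short list. For example, the direct product $K_n\times C_5$ is arc-transitive and has distinguishing number at least $n^{1/5}$.

Our method comes from \cite[Lemma~2.2]{DHM}. One tells the blocks of an invariant partition apart by the number of coloured points they contain, and then removes a semiregular kernel by fixing one point. In a bipartite graph the kernel need not be semiregular, and the blocks might be too small to carry enough information. We therefore count on both sides of the graph at once. The two kernels meet in a semiregular group, and a commutator argument shows that the blocks are large whenever the quotient group needs many colours. The proofs depend on the classification of finite simple groups through the results we quote, but they involve no new computation.

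Section~\ref{s:reductions} contains the general colouring lemmas. Section~\ref{s:exceptions} collects what we need about the groups in $\cP$ and deals with some symmetric designs. The proofs of Theorems~\ref{t:bip} and~\ref{t:local} and the corollaries occupy Section~\ref{s:proof}.

\section{Reduction lemmas}\label{s:reductions}

If $H$ acts on $\Delta$, then $H^\Delta$ is the induced permutation group, and $H_X$ is the setwise stabiliser of $X\subseteq\Delta$.

We begin by passing from local to global conditions. The first lemma is known in substance (see \cite{Praeger,GLP,DGLP}), and we include a proof of the version we need.

\begin{lemma}\label{l:local}
Let $\Gamma$ be as in Theorem~\ref{t:local} and let $H=\Aut^+(\Gamma)$. Then $H$ is transitive on each part. Unless $\Gamma=K_{m[b]}$ for some $m$ and $b$, each normal subgroup of $H$ is semiregular or transitive on some part.
\end{lemma}

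\begin{proof}
Two vertices lie in the same part exactly when a walk of even length joins them. Each vertex stabiliser lies in $H$ and is transitive on the corresponding neighbourhood, so $H$ is transitive on each part.

Let $N$ be a normal subgroup of $H$ that is not semiregular. By connectivity, there is a vertex $v$ such that some element of $N_v$ maps a neighbour $x$ of $v$ to a vertex $x'\neq x$. If $\Gamma$ is locally quasiprimitive, then $N_v$ is transitive on $\Gamma(v)$. The same then holds at every vertex in the part containing $v$, so $N$ is transitive on the part containing $x$.

Now let $\Gamma$ be locally $2$-distance-transitive. The $N$-orbit of any vertex is invariant under the stabiliser of that vertex. Hence, if some $N$-orbit contains an edge, then $N$ is transitive on the vertices. Assume that no $N$-orbit contains an edge. Then $x$ and $x'$ are at distance $2$, so any two vertices at distance $2$ in the part containing $x$ lie in the same $N$-orbit. This proves the lemma if $\Gamma$ is bipartite.

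Suppose that $\Gamma$ is not bipartite. Then two vertices in different $N$-orbits with a common neighbour are adjacent. As $N$ is intransitive, some vertex, and hence every vertex, has neighbours in two different $N$-orbits. Suppose that $a,b,a',b'$ is a geodesic path. Then $a'\in a^N$ and $b'\in b^N$. Choose a neighbour $c$ of $a'$ outside $b^N$. It is adjacent to $b$ and $b'$, and since $c\notin a^N$ it is then also adjacent to $a$. This contradicts the fact that $a$ and $b'$ are at distance $3$. So $\Gamma$ has diameter at most $2$, and it is complete multipartite with the $N$-orbits as its classes.
\end{proof}

For the rest of this section all sets and groups are finite.

\begin{lemma}\label{l:quotient}
Let $H$ act transitively on $\Delta$, let $K$ be maximal among the normal subgroups of $H$ that are intransitive on $\Delta$, and let $\Sigma$ be the set of $K$-orbits. Then $K$ is the kernel of $H$ on $\Sigma$. Moreover, either $D(H^\Sigma)\leq4$, or $|\Sigma|\geq5$ and $H^\Sigma$ contains $\alt(\Sigma)$.
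\end{lemma}

\begin{proof}
By maximality, $K$ is the kernel and $H^\Sigma$ is quasiprimitive. Now apply Theorem~\ref{t:known}.
\end{proof}

The next lemma combines the two constructions in \cite[Lemma~2.2]{DHM}. It also keeps track of the size of the set, which we shall use to stop an automorphism from interchanging the parts.

\begin{lemma}\label{l:count}
Let $H$ act transitively on $\Delta$ and preserve a partition $\Sigma$ into at least two blocks of size $s$. If $D(H^\Sigma)\leq s+1$, then there is a subset $X\subseteq\Delta$ such that
\begin{enumerate}
\item $H_X$ stabilises every block and fixes a point of $\Delta$;
\item $|X|<|\Delta|/2$, except possibly when $D(H^\Sigma)=s+1$ and $s+1$ divides $|\Sigma|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a distinguishing partition of $\Sigma$ with $D(H^\Sigma)$ classes. Adding empty classes if necessary, label them $\pi_0,\dots,\pi_s$ so that $|\pi_0|\geq\dots\geq|\pi_s|$. Note that $\pi_1\neq\emptyset$ since $H^\Sigma\neq1$. Let $X$ contain exactly $i$ points of each block in $\pi_i$. Then $H_X$ stabilises each $\pi_i$, so it stabilises every block. It therefore fixes the unique point of $X$ in any block of $\pi_1$. Finally,
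\[
|X|-\frac{|\Delta|}{2}=\frac12\sum_{i=0}^s\Bigl(i-\frac s2\Bigr)\bigl(|\pi_i|-|\pi_{s-i}|\bigr).
\]
No summand is positive, and the first is negative unless all $s+1$ classes have the same size.
\end{proof}

In the remaining two lemmas, $\Gamma$ is a bipartite graph with bipartition $\{\Delta_1,\Delta_2\}$ and at least one edge, and $H$ is a group of automorphisms with orbits $\Delta_1$ and $\Delta_2$. A \emph{distinguishing pair} for $H$ is a pair $(X_1,X_2)$ with $X_i\subseteq\Delta_i$ and $H_{X_1}\cap H_{X_2}=1$.

When the blocks are small, we can gain extra colours by fixing a vertex on the other side.

\begin{lemma}\label{l:mark}
Assume that $\Gamma$ is not complete bipartite, and let $K$ be a normal subgroup of $H$ that is transitive on $\Delta_1$. Let $\Sigma$ be the set of $K$-orbits on $\Delta_2$ and let $s$ be their size. Let $u\in\Delta_1$ and $w\in\Delta_2$.
\begin{enumerate}
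\item There is an integer $t$ with $1\leq t\leq s-1$ such that $|\Gamma(u)\cap\sigma|=t$ for all $\sigma\in\Sigma$.
\item If $D(H^\Sigma)\leq 2s$, then there is a subset $Y\subseteq\Delta_2$ such that $H_u\cap H_Y$ stabilises every block of $\Sigma$ and fixes $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $H=KH_u$, the group $H_u$ is transitive on $\Sigma$, so $t=|\Gamma(u)\cap\sigma|$ does not depend on $\sigma$. We have $0<t<s$ since $\Gamma$ has an edge and is not complete bipartite.

Given $Y\subseteq\Delta_2$, define the \emph{type} of $\sigma\in\Sigma$ to be the pair
\[
\bigl(\,|Y\cap\sigma\cap\Gamma(u)|,\ |(Y\cap\sigma)\setminus\Gamma(u)|\,\bigr).
\]
Types are preserved by $H_u\cap H_Y$, and the number of possible types is
\[
(t+1)(s-t+1)=2s+(t-1)(s-t-1)\geq 2s.
\]
So we can choose $Y$ such that the partition of $\Sigma$ by type is distinguishing for $H^\Sigma$. The assignment of distinct types to the classes is arbitrary, so we may also arrange that $Y$ meets the block containing $w$ in $\{w\}$. This proves (ii).
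\end{proof}

\begin{lemma}\label{l:pairs}
The following hold.
\begin{enumerate}
\item If $H$ is faithful on $\Delta_2$, and $X_1\subseteq\Delta_1$ has abelian stabiliser, then $X_1$ belongs to a distinguishing pair.
\item Assume that $\Gamma$ is connected and $H=\Aut^+(\Gamma)$. Let $(X_1,X_2)$ be a distinguishing pair. If $H=\Aut(\Gamma)$, or if $|X_i|\neq|\Delta_i|/2$ for some $i$, then $D(\Gamma)\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $X_2$ contain one point from each orbit of $H_{X_1}$ on $\Delta_2$. An element of $H_{X_1}\cap H_{X_2}$ fixes a point in each of these orbits. Since $H_{X_1}$ is abelian, it fixes $\Delta_2$ pointwise.

Part (ii) is clear if $H=\Aut(\Gamma)$. Otherwise $|\Delta_1|=|\Delta_2|$. After replacing $X_i$ by $\Delta_i\setminus X_i$ if necessary, we have $|X_1|\neq|X_2|$. Then no automorphism stabilising $X_1\cup X_2$ interchanges the parts, so $X_1\cup X_2$ has trivial stabiliser.
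\end{proof}

\section{The exceptional groups}\label{s:exceptions}

Table~\ref{tab:P} lists the set $\cP$, following \cite[Theorem~2]{Seress} and \cite[Tables~1 and~2]{DHM}. (The entry $F_{21}$ in the arXiv version of \cite{DHM} should read $\AGL(1,7)$.) Let $\cS$ consist of the six groups marked $\dagger$, together with $\GL(2,3)$ of degree $8$.

\begin{table}[ht]
\centering
\caption{The groups in $\cP$, by degree}\label{tab:P}
\small
\begin{tabular}{rl|rl}
\toprule
\multicolumn{2}{c|}{Affine} & \multicolumn{2}{c}{Almost simple}\\
\midrule
5 & $D_{10}^\dagger$, $\AGL(1,5)^\dagger$ & 6 & $\PSL(2,5)$, $\PGL(2,5)$\\
7 & $\AGL(1,7)^\dagger$ & 7 & $\PSL(3,2)$\\
8 & $\AGammaL(1,8)$, $\AGL(3,2)$ & 8 & $\PSL(2,7)$, $\PGL(2,7)$\\
9 & $(3^2{:}D_8)^\dagger$, $\AGammaL(1,9)^\dagger$, & 9 & $\PSL(2,8)$, $\PGammaL(2,8)$\\
  & $\mathrm{ASL}(2,3)$, $\AGL(2,3)$ & 10 & $\sym(5)^\dagger$, five groups with socle $\PSL(2,9)$\\
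16 & $\AGammaL(2,4)$, $2^4{:}\alt(6)$, & 11 & $\PSL(2,11)$, $\mathrm{M}_{11}$\\
  & $2^4{:}\sym(6)$, $2^4{:}\alt(7)$, & 12 & $\PGL(2,11)$, $\mathrm{M}_{11}$, $\mathrm{M}_{12}$\\
  & $\AGL(4,2)$ & 13 & $\PSL(3,3)$\\
32 & $\AGL(5,2)$ & 14 & $\PGL(2,13)$\\
  & & 15 & $\PSL(4,2)$\\
  & & 17 & $\PSL(2,16).2$, $\PGammaL(2,16)$\\
  & & 21 & $\PGammaL(3,4)$\\
  & & 22 & $\mathrm{M}_{22}$, $\mathrm{M}_{22}.2$\\
  & & 23 & $\mathrm{M}_{23}$\\
  & & 24 & $\mathrm{M}_{24}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{l:table}
The following hold.
\begin{enumerate}
\item Each group in $\cS$ has a subset of size $2$ with abelian stabiliser.
\item Each group $H\in\cP\setminus\cS$ is $2$-transitive. If $H$ is almost simple, then its socle is $2$-transitive.
\item Let $H=V{:}H_0\in\cP\setminus\cS$ be affine. Then every normal subgroup of $H_0$ that is intransitive on $V\setminus\{0\}$ has order at most $3$. If $\alt(n)$ is a composition factor of $H_0$ with $n\geq5$, then $|V|=16$ and $n\leq8$.
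\end{enumerate}
\end{lemma}

\begin{proof}
For (i), it suffices to find a stabiliser of order at most $4$. Any pair of points will do for $D_{10}$, $\AGL(1,5)$, $\AGL(1,7)$ and $\AGammaL(1,9)$. Take an edge of $H(2,3)$ for $3^2{:}D_8$, two intersecting pairs for $\sym(5)$, and a basis for $\GL(2,3)$. Part (ii) can be read from the table.

In (iii), $H_0$ is one of
\begin{gather*}
7{:}3,\ \GL(3,2),\ \SL(2,3),\ \GL(2,3),\ \GammaL(2,4),\\
\alt(6),\ \sym(6),\ \alt(7),\ \GL(4,2),\ \GL(5,2).
\end{gather*}
Let $R$ be $C_7$ in the first case, $Q_8$ in the two cases with $|V|=9$, and the last term of the derived series of $H_0$ otherwise. Then $R$ is transitive on $V\setminus\{0\}$. A normal subgroup of $H_0$ not containing $R$ is trivial or consists of scalars over $\mathbb{F}_3$ or $\mathbb{F}_4$, so it has order at most $3$. The last claim is clear from the list, since $\SL(2,4)\cong\alt(5)$ and $\GL(4,2)\cong\alt(8)$.
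\end{proof}

If $H\leq\sym(\Delta)$ and $\cB$ is an $H$-orbit of subsets of $\Delta$, then $H$ acts on the incidence graph with bipartition $\{\Delta,\cB\}$, so we may speak of distinguishing pairs $(X,Y)$ with $X\subseteq\Delta$ and $Y\subseteq\cB$.

\begin{lemma}\label{l:symmetric}
Let $H\leq\sym(\Delta)$ with $|\Delta|=v\leq32$, and let $\cB$ be an $H$-orbit of $k$-subsets with $2\leq k\leq v-2$. If $H$ is $2$-transitive on both $\Delta$ and $\cB$, then there is a distinguishing pair $(X,Y)$ with $|X|<v/2$.
\end{lemma}

\begin{proof}
Both $(\Delta,\cB)$ and its dual are $2$-designs, so Fisher's inequality gives $|\cB|=v$. Thus the design is symmetric, with $\lambda(v-1)=k(k-1)$ for some integer $\lambda$, and in particular $v\neq2k$. Passing to complements, we may assume that $v>2k$. Kantor \cite{Kantor} showed that a $2$-transitive symmetric design with $v>2k$ is the design of points and hyperplanes of a projective space, the unique design with $(v,k,\lambda)=(11,5,2)$, a design with $v=176$, or a design with parameters $(2^{2m},\,2^{m-1}(2^m-1),\,2^{m-1}(2^{m-1}-1))$ for some $m\geq2$. As $v\leq32$, we have a projective space, or $\lambda=2$ and $(v,k)\in\{(11,5),(16,6)\}$.

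First let $\Delta$ be the set of $1$-spaces of $\mathbb{F}_q^d$, where $d\geq3$, so $H\leq\PGammaL(d,q)$. Let $X=\{\langle e_1\rangle,\dots,\langle e_d\rangle\}$ and note that $2d<2^d-1\leq v$. Let $\omega$ generate $\mathbb{F}_q^\times$, and let $Y$ consist of the hyperplanes
\[
x_1=0,\qquad x_i=x_{i+1}\ \ (1\leq i<d),\qquad x_1+x_2+\omega x_3=0.
\]
The points of $X$ missed by these hyperplanes have index sets $\{1\}$, $\{i,i+1\}$ and $\{1,2,3\}$, respectively. Hence an element $g\in H_X\cap H_Y$ fixes each point of $X$ and each hyperplane in $Y$. It is therefore induced by a map $(x_i)\mapsto(c_ix_i^\theta)$ with $\theta\in\Aut(\mathbb{F}_q)$. The hyperplanes $x_i=x_{i+1}$ force the $c_i$ to be equal, and then the last hyperplane forces $\theta=1$. So $g=1$.

Now let $\lambda=2$ and let $X$ be a block, so $|X|=k<v/2$. The other blocks correspond bijectively, by intersection with $X$, to the $2$-subsets of $X$. So $H_X$ is faithful on $X$, and choosing a set $Y$ of other blocks amounts to choosing a graph on $X$. If $k=6$, take an asymmetric graph on six vertices. If $k=5$, then the full automorphism group of the design is $\PSL(2,11)$, whose block stabilisers have order $60$, so $H_X\leq\alt(X)$. In this case take the tree with edges $12$, $23$, $34$ and $35$, whose only non-trivial automorphism is a transposition.
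\end{proof}

\section{Proofs of the main results}\label{s:proof}

We first isolate the case of Theorem~\ref{t:bip} in which the group is $2$-transitive on one part. The lemma is stated for arbitrary $2$-transitive groups so that we can argue by induction.

\begin{lemma}\label{l:design}
Let $H\leq\sym(\Delta)$ be a finite $2$-transitive group not containing $\alt(\Delta)$, and let $\cB$ be an $H$-orbit of $k$-subsets with $2\leq k\leq|\Delta|-2$. Then $H$ has a distinguishing pair.
\end{lemma}

\begin{proof}
We use induction on $|H|$. Every non-trivial normal subgroup of $H$ is transitive on $\Delta$, so $H$ is faithful on $\cB$. If $D(H^\Delta)=2$, then there is a distinguishing pair $(X,\emptyset)$. If $H^\Delta\in\cS$, then Lemmas~\ref{l:table}(i) and~\ref{l:pairs}(i) apply. By Theorem~\ref{t:known} we may therefore assume that $H^\Delta\in\cP\setminus\cS$.

Suppose that $H^\cB$ is semiprimitive. If $D(H^\cB)=2$ or $H^\cB\in\cS$, then we argue as before with the two sides interchanged. Otherwise, since $|\cB|\geq|\Delta|\geq5$ by Fisher's inequality, Theorem~\ref{t:known} and Lemma~\ref{l:table}(ii) show that $H^\cB$ is $2$-transitive. Now Lemma~\ref{l:symmetric} applies.

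So we may choose a non-trivial normal subgroup $K$ that is maximal subject to being intransitive on $\cB$. Let $\Sigma$ be the set of $K$-orbits on $\cB$ and let $s$ be their size. Note that $K$ is transitive on $\Delta$ and $s\geq2$.

Suppose that $K$ is $2$-transitive on $\Delta$, and let $\sigma\in\Sigma$. Then $H_\sigma$ is a proper subgroup of $H$ that is $2$-transitive on $\Delta$ and has $\sigma$ as an orbit. By induction, $H_\sigma$ has a distinguishing pair $(X,Y)$ with $Y\subseteq\sigma$. If $Y$ is empty, we may replace it by $\sigma$. Then $H_Y\leq H_\sigma$, so $(X,Y)$ is a distinguishing pair for $H$.

It remains to assume that $K$ is not $2$-transitive. Since $K$ contains the socle of $H$, Lemma~\ref{l:table} shows that $H=V{:}H_0$ is affine and $K=V{:}K_0$ with $|K_0|\leq3$.

We claim that $D(H^\Sigma)\leq2s$. If not, then Lemma~\ref{l:quotient} implies that $H^\Sigma\cong H_0/K_0$ contains $\alt(\Sigma)$, where $|\Sigma|\geq5$. By Lemma~\ref{l:table}(iii), $|V|=16$ and $2s<|\Sigma|\leq8$. The $V$-orbits on $\cB$ have even length, so $s=2$ and $V$ is transitive on each $\sigma\in\Sigma$. The kernels of $V$ on these blocks form a non-empty $H_0$-invariant set of at most $8$ hyperplanes of $V$. However, $H_0$ is transitive on the $15$ non-zero vectors of $V$, and hence on its $15$ hyperplanes. This contradiction proves the claim.

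As $K_0$ is trivial or of prime order, and $H$ is faithful on $\cB$, there exists $w\in\cB$ with $(K_0)_w=1$. Applying Lemma~\ref{l:mark}(ii) with $u=0$ gives a set $Y\subseteq\cB$ such that $H_0\cap H_Y\leq(K_0)_w=1$. So $(\{0\},Y)$ is a distinguishing pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bip}]
Let $\Delta_1$ and $\Delta_2$ be the parts and let $G=\Aut(\Gamma)$. Assume that $\Gamma$ is neither complete bipartite nor a crown graph. Then $H\neq1$, so it suffices to find a distinguishing pair as in Lemma~\ref{l:pairs}(ii).

Call two distinct vertices \emph{twins} if they have the same neighbourhood. The transpositions of twins generate a normal subgroup of $H$. If it is non-trivial, then it is not semiregular, so it is transitive on a part and $\Gamma$ is complete bipartite. Hence there are no twins. It follows that $H$ is faithful on each part, and that we may identify $\Delta_2$ with an $H$-orbit of $k$-subsets of $\Delta_1$. Write $v=|\Delta_1|$. As $\Gamma$ is connected, not complete bipartite and not a crown graph, we have $2\leq k\leq v-2$. The same remarks apply with the parts interchanged.

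\medskip
\noindent\emph{Case 1: $H$ is semiprimitive on some part, say $\Delta_1$.}

If $D(H^{\Delta_1})=2$, then there is a distinguishing pair with $X_2=\emptyset$. If $H^{\Delta_1}\in\cS$, then Lemmas~\ref{l:table}(i) and~\ref{l:pairs}(i) give one with $|X_1|=2<v/2$.

Suppose that $H^{\Delta_1}\in\cP\setminus\cS$, so $H$ is $2$-transitive on $\Delta_1$. If $G=H$, then Lemma~\ref{l:design} gives the required pair. If $G\neq H$, then $H$ is also $2$-transitive on $\Delta_2$, and we use Lemma~\ref{l:symmetric}.

By Theorem~\ref{t:known}, the remaining possibility is that $H^{\Delta_1}$ contains $\alt(\Delta_1)$. Then $\Delta_2$ consists of all $k$-subsets of $\Delta_1=\{1,\dots,v\}$. In particular, $|\Delta_2|>|\Delta_1|$ and $G=H$. The actions on $k$-subsets and $(v-k)$-subsets are equivalent, so we may assume that $k\leq v/2$. Let $X_1=\{1\}$ and let $X_2$ consist of the intervals $E_i=\{i,\dots,i+k-1\}$ for $1\leq i\leq v-k+1$. Only $E_1$ contains $1$, and two intervals share $k-1$ points exactly when they are consecutive. So $H_{X_1}\cap H_{X_2}$ stabilises each $E_i$. Now $j\in E_i$ if and only if
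\[
\max\{1,j-k+1\}\leq i\leq\min\{j,v-k+1\}.
\]
When $j$ increases by one, neither bound decreases, and at least one increases because $k\leq v-k$. Hence distinct points lie in distinct sets of intervals, and $H_{X_1}\cap H_{X_2}=1$.

\medskip
\noindent\emph{Case 2: $H$ is semiprimitive on neither part.}

For $i\in\{1,2\}$, choose a normal subgroup $N_i$ of $H$ that is maximal subject to being neither transitive nor semiregular on $\Delta_i$. Then $N_i$ is maximal among all normal subgroups that are intransitive on $\Delta_i$. Let $\Sigma_i$ be the set of $N_i$-orbits on $\Delta_i$ and let $s_i$ be their size. By Lemma~\ref{l:quotient}, $N_i$ is the kernel of $H$ on $\Sigma_i$. By hypothesis, $N_1$ is transitive on $\Delta_2$, $N_2$ is transitive on $\Delta_1$, and $M=N_1\cap N_2$ is semiregular. So $m=|M|$ divides both $s_1$ and $s_2$.

Let $L$ be the kernel of the action of $H$ on the set of $M$-orbits in $\Delta_1$. Choose $u\in\Delta_1$ and $1\neq x\in(N_1)_u$. For each $y\in N_2$ we have $[y,x]\in M$ and
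\[
(u^y)^x=u^{xy[y,x]}=(u^y)^{[y,x]}.
\]
Since $N_2$ is transitive on $\Delta_1$, this shows that $x\in L$. Thus $L$ is not semiregular. It is intransitive on $\Delta_1$, so it is transitive on $\Delta_2$. Moreover, $L$ is faithful on $\Delta_1$ with orbits of size $m$. Therefore $m\geq2$ and $L$ embeds in a direct power of $\sym(m)$.

Suppose that $H^{\Sigma_2}$ contains $\alt(\Sigma_2)$ and $|\Sigma_2|\geq5$. Then so does its transitive normal subgroup $L^{\Sigma_2}$. Hence $\alt(\Sigma_2)$ is a section of $\sym(m)$, which gives $|\Sigma_2|\leq m\leq s_2$. By Lemma~\ref{l:quotient} and symmetry, we conclude that in all cases
\begin{equation}\label{e:bound}
D(H^{\Sigma_i})\leq\max\{4,s_i\}\qquad\text{for } i\in\{1,2\}.
\end{equation}

Suppose that some $s_i$ is $2$, say $s_2=2$. By \eqref{e:bound} and Lemma~\ref{l:mark}, applied with $K=N_2$, there is a set $Y\subseteq\Delta_2$ such that $H_u\cap H_Y$ stabilises every block of $\Sigma_2$. Each of these blocks consists of one neighbour and one non-neighbour of $u$, so $H_u\cap H_Y$ fixes $\Delta_2$ pointwise. Thus $(\{u\},Y)$ is a distinguishing pair, and it is as required since $|\Delta_1|\geq4$.

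We may now assume that $s_1,s_2\geq3$. Then $D(H^{\Sigma_i})\leq s_i+1$ by \eqref{e:bound}, so Lemma~\ref{l:count} provides sets $X_i\subseteq\Delta_i$. The group $H_{X_1}\cap H_{X_2}$ lies in $N_1\cap N_2=M$ and fixes a vertex, so it is trivial.

It remains to show that $|X_2|<|\Delta_2|/2$. By \eqref{e:bound} and Lemma~\ref{l:count}(ii), this can fail only if $s_2=3$ and $4$ divides $|\Sigma_2|$. So let $s_2=3$, whence $m=3$. The centraliser $C_L(M)$ has index at most $2$ in $L$. On each $M$-orbit in $\Delta_1$ it centralises a $3$-cycle, so it is a $3$-group. Hence $4$ does not divide $|L|$. As $L$ is transitive on $\Sigma_2$, it follows that $4$ does not divide $|\Sigma_2|$, and the proof is complete.
\end{proof}

For Theorem~\ref{t:local} we need one more published result. Babai \cite[Theorem~1.1]{Babai} proved that if every non-trivial automorphism of a connected locally finite graph $\Gamma$ moves infinitely many vertices, then $D(\Gamma)\leq2$.

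\begin{proof}[Proof of Theorem~\ref{t:local}]
We first check the values in (i)--(iii). A colouring of a complete multipartite graph is distinguishing exactly when it is injective on each class and no two classes of the same size receive the same set of colours. This gives (i) and (ii).

For $n\geq3$, the crown graph has automorphism group $\sym(n)\times C_2$. A colouring with $c$ colours assigns an ordered pair of colours to each of the $n$ deleted edges. It is distinguishing exactly when these pairs are distinct and form a set that is not closed under reversal. This can be arranged if and only if $c^2>n$, which gives (iii).

Now assume that $\Gamma$ is not in (i)--(iii), so both conclusions of Lemma~\ref{l:local} hold for $H=\Aut^+(\Gamma)$. Note that $H\neq1$, so $D(\Gamma)\geq2$. If $\Gamma$ is finite and bipartite, then $D(\Gamma)=2$ by Theorem~\ref{t:bip}. If $\Gamma$ is finite and not bipartite, then $\Aut(\Gamma)$ is semiprimitive, and Theorem~\ref{t:known} gives (iv) or (v).

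Finally, let $\Gamma$ be infinite, and let $F$ be the group of automorphisms that move only finitely many vertices. Then $F$ is a normal subgroup of $H$. Suppose that $F\neq1$. Then $F$ is not semiregular, so it is transitive on a part $\Delta$. Fix $u\in\Delta$. For each of the finitely many vertices of $\Delta$ within distance $2$ of $u$, choose an element of $F$ mapping $u$ to that vertex. By connectivity, the chosen elements generate a group that is transitive on $\Delta$. This group moves only finitely many vertices, so $\Delta$ is finite, and hence so is $\Gamma$. This contradiction shows that $F=1$, and $D(\Gamma)=2$ by Babai's theorem.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c:prim} and~\ref{c:dt}]
A locally primitive graph is locally quasiprimitive, so Theorem~\ref{t:local} applies. In $K_{m[b]}$ with $m\geq3$ and $b\geq2$, in $H(2,3)$, and in the complement of the Petersen graph, a neighbourhood induces $K_{(m-1)[b]}$, $2K_2$ and a triangular prism, respectively. These graphs have imprimitive automorphism groups, which proves Corollary~\ref{c:prim}. A distance-transitive graph is regular and locally $2$-distance-transitive, so Corollary~\ref{c:dt} also follows from Theorem~\ref{t:local}.
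\end{proof}

\end{document}
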